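\documentclass[11pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bdry}{\partial}
\newcommand{\step}[1]{\vskip.1in\noindent{\em #1}}

\begin{document}

\title[Fillings of Lagrangian slice spheres]{Fillings of Lagrangian slice spheres and contact $(+1)$-surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Legendrian sphere of dimension $n\geq 2$ in the standard contact sphere can bound both a Lagrangian disk and exact Lagrangians with prescribed nontrivial topology. Contact $(+1)$-surgery along such a sphere is Liouville fillable, which disproves a conjecture of Avdek-Li-Zhou in every dimension. The main ingredient is the construction of a common upper bound, with respect to Lagrangian concordance, for any finite collection of formally isotopic Legendrians.
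\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a Legendrian $n$-sphere in $(S^{2n+1},\xi_{std})=\bdry B^{2n+2}$ and let $S_{+1}(\Lambda)$ be the contact manifold obtained by $(+1)$-surgery along $\Lambda$. A {\em filling} of $\Lambda$ will always be an embedded exact Lagrangian submanifold of the standard ball $B^{2n+2}$ with boundary $\Lambda$. We say that $\Lambda$ is {\em Lagrangian slice} if one of its fillings is diffeomorphic to $D^{n+1}$.

In this paper we construct, for all $n\geq 2$, Lagrangian slice spheres that have additional fillings with prescribed topology, and apply them to the study of $S_{+1}(\Lambda)$.

\subsection{Fillings and algebraic overtwistedness}

A closed contact manifold is {\em algebraically overtwisted} if its contact homology vanishes \cite{BN}. Contact $(+1)$-surgery is one of the main sources of such manifolds; see Zhou~\cite{Zh} and Avdek-Li-Zhou~\cite{ALZ}. The results of the latter paper led its authors to the following:

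\begin{conj}[{\cite[Conjecture 1.6]{ALZ}}] \label{conj: ALZ}
Let $n\geq 2$. If a Legendrian sphere $\Lambda\subset (S^{2n+1},\xi_{std})$ has a filling which is not diffeomorphic to a ball, then $S_{+1}(\Lambda)$ is algebraically overtwisted.
\end{conj}

\begin{thm} \label{thm: counterexample}
Conjecture~\ref{conj: ALZ} is false for every $n\geq 2$. More precisely, there is a Legendrian sphere $\Lambda\subset (S^{2n+1},\xi_{std})$ such that:
\begin{enumerate}
\item $\Lambda$ has a filling which is not a rational homology ball; and
\item $S_{+1}(\Lambda)$ is Liouville fillable.
\end{enumerate}
\end{thm}

Theorem~\ref{thm: counterexample} is a consequence of a realization theorem for fillings. Given a closed connected oriented $(n+1)$-manifold $M$, let $M^\circ$ be the complement of an open ball in $M$. We call $M$ {\em admissible} if one of the following holds:
\begin{enumerate}
\item[(A1)] $n=2$;
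\item[(A2)] $n\geq 3$ is odd, $TM\otimes\C$ is trivial, and $\chi(M)=2$;
\item[(A3)] $n\geq 4$ is even and $M=M'\# M'$, where $TM'\otimes \C$ is trivial.
\end{enumerate}

\begin{thm} \label{thm: realization}
Let $M_1,\dots,M_m$ be admissible $(n+1)$-manifolds. Then there is a Lagrangian slice sphere $\Lambda\subset (S^{2n+1},\xi_{std})$ which has a filling diffeomorphic to $M_i^\circ$ for each $i=1,\dots,m$.
\end{thm}

Both theorems are proven in Section~\ref{section: slice spheres}. For example, given any finite list of closed connected oriented $3$-manifolds, a single Legendrian $2$-sphere in $S^5$ is filled by a $3$-disk and by the punctured version of each manifold on the list.

\begin{rmk}
When $n$ is odd, the Thurston-Bennequin invariant determines the Euler characteristic of every orientable filling (see Equation~\eqref{eqn: tb}). Hence the condition $\chi(M)=2$ in (A2) is necessary. For the same reason, every orientable filling of a Lagrangian slice knot in $S^3$ is a disk.
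\end{rmk}

Legendrians with several topologically distinct fillings were constructed by Cao-Gallup-Hayden-Sabloff~\cite{CGHS}, and Legendrian spheres with one prescribed filling by Eliashberg-Ganatra-Lazarev~\cite{EGL}. What is new in Theorem~\ref{thm: realization} is that the prescribed fillings and a disk all have the same boundary.

\subsection{Upper bounds for Lagrangian concordance}

We obtain Theorem~\ref{thm: realization} by merging the spheres of \cite{EGL} with the Legendrian unknot. The merging can be done in any contact manifold:

\begin{thm} \label{thm: upper bound}
Let $(Y,\xi)$ be a contact manifold of dimension $2n+1\geq 5$ and let $\Lambda_1,\dots,\Lambda_m\subset Y$ be closed connected Legendrians which are formally Legendrian isotopic. Then there exist a Legendrian $\Lambda\subset Y$ and an exact Lagrangian concordance from $\Lambda_i$ to $\Lambda$ for each $i$.
\end{thm}

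Here $\Lambda$ is at the positive end, so each filling of $\Lambda_i$ gives a diffeomorphic filling of $\Lambda$. The proof is given in Section~\ref{section: upper bounds}. We find a Legendrian $S$ and concordances from $S$ to Legendrians isotopic to the $\Lambda_i$ which have {\em pairwise disjoint supports}, and then perform all of them at once.

The idea of passing through a common flexible lower bound comes from two sources. Lazarev~\cite{La1} glued Weinstein domains along a flexible subdomain to produce maximal Weinstein and contact structures. Sabloff, Vela-Vick, and Wong~\cite{SVW} produced upper bounds for Legendrian links in dimension three, using cobordisms that may have positive genus. Lagrangian cobordisms with loose negative ends are also provided by Eliashberg-Murphy~\cite{EM} and Lazarev~\cite{La2}. Since we need control of the supports, we build ours directly from the ambient surgeries of \cite{DR,BST} and Murphy's $h$-principle \cite{Mu}.

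Our counterexamples are Lagrangian slice by design, which leaves the following:

\begin{q}
Does Conjecture~\ref{conj: ALZ} hold for spheres which are not Lagrangian slice?
\end{q}

\section{Preliminaries} \label{section: preliminaries}

{\em From now on $n\geq 2$, contact structures are cooriented, and contactomorphisms preserve the coorientation.}

We give $\R^{2n+1}=J^1\R^n$ the coordinates $(x,y,z)$ and the contact form $\alpha=dz-y\cdot dx$, and identify it with the complement of a point in $(S^{2n+1},\xi_{std})$. We write
$$\Pi=\{y=0,\ z=0\},\qquad B_r=\{|x|\leq r,\ |y|\leq r,\ |z|\leq r^2\}.$$
A {\em long Legendrian} is a connected properly embedded Legendrian in $\R^{2n+1}$ which agrees with $\Pi$ outside a compact set. A {\em flat chart} for a Legendrian $\Lambda\subset Y$ is a Darboux chart, centered on $\Lambda$, in which $\Lambda$ coincides with $\Pi$. The contact dilations $(x,y,z)\mapsto (sx,sy,s^2z)$ preserve $\Pi$. Using them, a long Legendrian, together with any compactly supported data attached to it, can be shrunk and {\em inserted} into a flat chart.

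\subsection{Lagrangian cobordisms and their supports} \label{subsection: cobordisms}

\begin{defn} Let $\Lambda_-,\Lambda_+$ be Legendrians in $(Y,\ker\alpha)$.
\begin{enumerate}
\item An {\em exact cobordism from $\Lambda_-$ to $\Lambda_+$} is a properly embedded Lagrangian $C\subset (\R_t\times Y,d(e^t\alpha))$ which agrees with $\R\times\Lambda_\pm$ for $\pm t\gg 0$, such that $e^t\alpha|_C$ has a primitive which vanishes for $|t|\gg 0$.
\item $C$ is a {\em concordance} if, as a smooth cobordism, it is a product.
\item $C$ is {\em supported} in a compact set $K\subset Y$ if, outside $\R\times K$, it agrees with $\R\times \Lambda_-$ and the primitive vanishes.
\end{enumerate}
\end{defn}

These notions do not depend on the choice of contact form. Exact cobordisms can be concatenated, and Legendrian isotopic closed Legendrians are concordant (cf.\ \cite{Ch}). After a small perturbation, a filling in $B^{2n+2}$ misses a radius of the ball. Hence fillings can be viewed as exact cobordisms from $\varnothing$ in $\R\times\R^{2n+1}$, and vice versa.

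Suppose $C$ is supported in $K$ and $\Lambda$ is any Legendrian which agrees with $\Lambda_-$ near $K$. Replacing $\R\times \Lambda$ by $C$ inside $\R\times K$ gives an exact cobordism with negative end $\Lambda$. We refer to this as {\em grafting $C$ onto $\Lambda$}.

\subsection{Formal and loose Legendrians}

The references for this subsection are \cite{Mu} and \cite[Chapter 7]{CE}.

A {\em formal Legendrian embedding} of an $n$-manifold $N$ into $(Y^{2n+1},\xi)$ is a pair $(f,F^s)$. Here $f:N\to Y$ is a smooth embedding and $F^s:TN\to TY$, $s\in[0,1]$, is a homotopy of monomorphisms covering $f$, such that $F^0=df$ and $F^1$ is {\em Legendrian}, i.e., has Lagrangian image in $\xi$. It is {\em genuine} on the set where $F^s$ does not depend on $s$. A {\em formal isotopy} is a path of formal Legendrian embeddings.

A connected Legendrian is {\em loose} if it contains a loose chart. The only loose charts that we need to recognize are the standard ones \cite[Section 7.7]{CE}: a Legendrian in $\R^{2n+1}$ contains a loose chart if its front meets some box precisely in the product of $D^{n-1}$ with a {\em fish}, i.e., a planar front made of two branches which cross once and then meet at a cusp.

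\begin{thm}[Murphy~\cite{Mu}] \label{thm: Murphy} $\mbox{}$
\begin{enumerate}
\item A formal Legendrian embedding which is genuine outside a compact set is formally isotopic, with compact support, to a Legendrian embedding which contains a loose chart.
\item Two loose Legendrian embeddings of a closed connected manifold which are formally isotopic are isotopic through Legendrian embeddings.
\end{enumerate}
\end{thm}

We also need the formal classification in $\R^{2n+1}$. See \cite{EES} for the Thurston-Bennequin invariant $tb$ and the rotation class.

\begin{thm}[{\cite[Appendix A]{Mu}}] \label{thm: formal classification}
If $n$ is odd, then two Legendrian embeddings $S^n\to\R^{2n+1}$ with the same $tb$ and the same rotation class are formally isotopic. If $n=2$, then any two Legendrian embeddings $S^2\to \R^5$ are formally isotopic.
\end{thm}

Let $V=V_n(\R^{2n+1})$ be the Stiefel manifold of $n$-frames. Recall that $V$ is $n$-connected and that $\pi_{n+1}(V)=\Z/2$ for $n$ even.

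\begin{lemma} \label{lemma: transport}
Let $\theta:N\to N'$ be a diffeomorphism of long Legendrians which is the identity outside a compact set, and let $\iota:N\to \R^{2n+1}$ be the inclusion.
\begin{enumerate}
\item The Legendrian embedding $\theta$ is formally isotopic, with compact support, to some $(\iota,F^s)$.
\item Suppose that $N$ is homotopy equivalent to a complex of dimension $\leq n-1$ and that $d\theta$ and $d\iota$ are homotopic through Legendrian monomorphisms. Then we may take $(\iota,F^s)$ to be genuine on any given compact subset of $N$.
\end{enumerate}
\end{lemma}

In (2) we use the standard trivializations of $T\R^{2n+1}$ and $\xi$ to compare monomorphisms which cover different maps.

\begin{proof}
(1) By Wu~\cite{Wu} and Haefliger~\cite{Ha}, any two smooth embeddings of a closed connected $n$-manifold into $S^{2n+1}$ are isotopic. We apply this to the one-point compactifications of $\theta$ and $\iota$. The bundle of $n$-frames of $S^{2n+1}$ is simply connected, so the isotopy can be made stationary near the point at infinity. It lifts to a formal isotopy by the homotopy lifting property.

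(2) $F^1$ is homotopic to $d\theta$, and hence to $d\iota$, through Legendrian monomorphisms. We may therefore deform $F^s$ to a loop based at $d\iota$. The obstructions to contracting this loop lie in $H^k(N;\pi_{k+1}(V))$, $k\leq n-1$, and these groups vanish. Finally we cut off the whole deformation outside a large compact set.
\end{proof}

\subsection{Contact $(+1)$-surgery}

Contact $(+1)$-surgery is the inverse of Legendrian surgery: $S^{2n+1}$ is obtained from $S_{+1}(\Lambda)$ by attaching a Weinstein $(n+1)$-handle whose belt sphere is $\Lambda$; see \cite{CoE}. The construction uses a parametrization of $\Lambda$ by $S^n$. When $\Lambda$ is Lagrangian slice we take one which extends over the disk.

The following is well known (cf.\ \cite{CET,EGL}) and we recall the argument.

\begin{lemma} \label{lemma: slice implies fillable}
If $\Lambda$ is Lagrangian slice, then $S_{+1}(\Lambda)$ is Liouville fillable and is not algebraically overtwisted.
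\end{lemma}

\begin{proof}
Let $D$ be the completion of the disk in the completion $(\R^{2n+2},\lambda)$ of the ball. On $\R^{n+1}_q\times\R^{n+1}_p$ consider the form $\lambda_0=2q\cdot dp+p\cdot dq$, whose Liouville vector field is $2q\bdry_q-p\bdry_p$. The Legendrian neighborhood theorem and the Liouville flows identify a neighborhood of the end of $D$ with a neighborhood of the end of $\{p=0\}$, so that $\lambda=\lambda_0$. By the Lagrangian neighborhood theorem this extends to a symplectic identification of neighborhoods of $D$ and $\{p=0\}$. There $\lambda-\lambda_0=dh$, where $h$ vanishes on the (connected) end. After subtracting the differential of a cutoff of $h$, we may assume that $\lambda=\lambda_0$ near all of $D$.

Now take a large ball whose boundary is $\{|q|=R\}$ near $D$ and remove the handle $\{|q|\leq R,\ |p|<\varepsilon\}$, whose belt sphere is $\Lambda$. The Liouville vector field points out of the remaining domain along both boundary faces. Rounding the corner gives a Liouville filling of $S_{+1}(\Lambda)$. By Pardon~\cite{Pa}, a Liouville filling induces a unital algebra map from the contact homology to $\Q$, so the contact homology is nonzero.
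\end{proof}

\section{Holes and lids} \label{section: holes}

In this section we describe two ways of making a hole in a Legendrian. The first is realized by a cobordism and the second produces a loose Legendrian. We then show that the two are formally equivalent near the hole.

\subsection{Local model for the cobordisms} \label{subsection: model}

Let $P\subset \R^n$ be open and let $g:P\to\R$ have $0$ as a regular value. Then
$$\Lambda_g=\{(x,\,-\eta\nabla g(x),\,-\tfrac23\eta^3)~|~\eta^2=g(x)\}\subset J^1P$$
is an embedded Legendrian. It is the double of $\{g\geq 0\}$, and its front consists of the two sheets $z=\pm\frac23g^{3/2}$, which meet in a cusp edge over $\{g=0\}$. The next lemma is a version of the handle attachments of \cite{BST,DR}.

\begin{lemma} \label{lemma: model}
Let $g_t:P\to \R$, $t\in\R$, be a smooth family such that $\dot g_t=\bdry_tg_t$ is nonnegative and compactly supported in $\R\times P$, and such that $0$ is a regular value of $(t,x)\mapsto g_t(x)$. Write $g_\pm=g_t$ for $\pm t\gg 0$. Then
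\begin{equation} \label{eqn: model}
(t,x,\eta)\mapsto \big(t,\,x,\,-\eta\nabla g_t,\,-\tfrac23\eta^3-\eta\dot g_t\big)
\end{equation}
embeds $\{\eta^2=g_t(x)\}$ as a compactly supported exact cobordism from $\Lambda_{g_-}$ to $\Lambda_{g_+}$. The critical points of $t$ on this cobordism are the points where $g_t=0$ and $\nabla g_t=0$. If the Hessian of $g_t$ at such a point is nondegenerate, then so is the critical point of $t$, and its index is the number of positive eigenvalues of the Hessian.
\end{lemma}

\begin{proof}
On $\{\eta^2=g_t\}$ we have $\nabla g_t\cdot dx=2\eta\, d\eta-\dot g_t\,dt$. Hence $e^t\alpha$ pulls back to
$$e^t\big(-2\eta^2d\eta-d(\eta\dot g_t)+2\eta^2d\eta-\eta\dot g_t\,dt\big)=-d(e^t\eta\dot g_t).$$
The last coordinate in \eqref{eqn: model} equals $-\eta(\frac23g_t+\dot g_t)$, which has the sign of $-\eta$. It therefore separates $(t,x,\eta)$ from $(t,x,-\eta)$ when $\eta\neq 0$, and the map is injective. A nonzero tangent vector with $dt=dx=0$ exists only where $\eta=0$. There $(dy,dz)=-(\nabla g_t,\dot g_t)\,d\eta\neq 0$, so the map is an immersion.

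The description of the critical points is immediate. At such a point $\dot g_t>0$, and the Hessian of $t$ is a positive multiple of the Hessian of $(x,\eta)\mapsto\eta^2-g_t(x)$.
\end{proof}

\subsection{Closing a hole} \label{subsection: lids}

Let $h(x)=|x|^2-1$ and $\Delta_0=\{|x|\leq 1\}\subset \Pi$.

\begin{defn}
A {\em lid} for a Legendrian $N\subset Y$ is a contact embedding $\psi:U\to Y$ of a neighborhood $U$ of $\Delta_0$ such that $\psi^{-1}(N)=\Lambda_h\cap U$. We call $\Delta=\psi(\Delta_0)$ the {\em disk} of the lid and $\bdry \Delta=\Delta\cap N$ its {\em rim}.
\end{defn}

Fix a smooth function $\tau:\R\to[0,1]$ with $\tau=0$ for $t\leq 0$, $\tau=1$ for $t\geq 1$, and $\tau'>0$ on $(0,1)$. Also fix a smooth nondecreasing function $\beta:\R\to(0,\infty)$ which is constant near $-\infty$ and satisfies $\beta(u)\geq u$, with equality for $u\geq 1$. For small $\varepsilon>0$ we apply Lemma~\ref{lemma: model} to
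$$g_t=(1-\tau(t))\,h+\tau(t)\,\varepsilon\beta(h/\varepsilon).$$
The function $t$ has exactly one critical point, which lies over $x=0$ and has index $n$. The family varies only over $\{h\leq\varepsilon\}$. There $|\eta|\leq \sqrt\varepsilon$, while $\nabla g_t$ and $\dot g_t$ are bounded independently of $\varepsilon$. Hence, for $\varepsilon$ small, {\em the cobordism is supported in any given neighborhood of $\Delta_0$.}

We can thus graft it onto $N$ using $\psi$. We call the result the {\em closing cobordism} and denote its positive end by $N[\psi]$. The Legendrian isotopy class of $N[\psi]$ does not depend on $\varepsilon$, and does not change when we apply a contact isotopy to the pair $(N,\psi)$.

\begin{rmk} \label{rmk: obvious lid}
Suppose that a component $\Delta$ of $\{g\leq 0\}$ is a smooth closed $n$-disk. We can choose coordinates near $\Delta$ in which $\Delta=\Delta_0$ and $g=h$ outside $\Delta$. Since a change of coordinates on $P$ lifts to a contactomorphism of $J^1P$, this gives a lid $\psi$ for $\Lambda_g$. The Legendrian $\Lambda_g[\psi]$ is obtained by making $g$ positive near $\Delta$, and any two ways of doing so are isotopic by linear interpolation.
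\end{rmk}

\subsection{The standard hole} \label{subsection: standard hole}

We start with the function $x_1$ on $\R^n$ and create a canceling pair of critical points inside a compact subset $Q$ of $\{x_1<0\}$. This gives a Morse function $G$ which is negative on $\{x_1<0\}$ and has two critical points: a local minimum with value $-2$ and a point of index one with value $-1$. Note that $\Lambda_G=\Lambda_{x_1}$. Let $b:\R^n\to[0,1]$ be compactly supported and equal to $1$ near $Q$, with $|\bdry b/\bdry x_1|\leq \frac12$. We set
$$g_t=G+\tfrac32\tau(t)\,b.$$
Each $g_t$ has the same two critical points as $G$. The value at the minimum stays negative and the value at the other point crosses zero once. By Lemma~\ref{lemma: model} we obtain a cobordism from $\Lambda_{x_1}$ to $\Lambda_{g_+}$ with a single critical point, which has index $n-1$. The set $\{g_+\leq 0\}$ is the disjoint union of a half-space and a disk, and the disk gives a lid by Remark~\ref{rmk: obvious lid}.

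Write $x=(x_1,x')$ and $y=(y_1,y')$. The Legendrian $\Lambda_{x_1}$ is invariant under the contact dilations
$$(x_1,x',y_1,y',z)\mapsto (s^2x_1,\,s^{3/2}x',\,sy_1,\,s^{3/2}y',\,s^3z),$$
so we may shrink the support of the cobordism and the lid into a flat chart for $\Lambda_{x_1}$ at the origin. Reading them in this chart, we obtain:
\begin{itemize}
\item a long Legendrian $N^+$, called the {\em standard hole};
\item a compactly supported exact cobordism $C^+$ from $\Pi$ to $N^+$; and
\item a lid $\psi^+$ for $N^+$, with rim $\Sigma^+$.
\end{itemize}
The Maslov class of $N^+$ vanishes, since the front of $\Lambda_{g_+}$ has a $\Z$-valued Maslov potential, equal to $1$ on the upper sheet and $0$ on the lower one.

\begin{lemma} \label{lemma: product}
Let $S$ be a closed Legendrian, let $N$ be obtained from $S$ by grafting a copy of $C^+$, and let $\psi$ be {\em any} lid for $N$ whose rim is $\Sigma^+$. Then the grafted cobordism, followed by the closing cobordism of $\psi$, is a concordance from $S$ to $N[\psi]$.
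\end{lemma}

\begin{proof}
The concatenation has two critical points, of indices $n-1$ and $n$. By the cancellation theorem \cite[Theorem 5.4]{Mi}, it suffices to show that the ascending circle of the first and the descending sphere of the second meet transversely at a single point of $N$. On each of the two models we use a metric which is invariant under $\eta\mapsto-\eta$.

The descending sphere of the second critical point is then contained in $\{\eta=0\}$, so it is the rim $\Sigma^+$. The ascending circle $\gamma$ of the first is invariant under the involution. It meets $\{\eta=0\}$ transversely at two points, which form the ascending $0$-sphere for the restriction of $t$ to $\{\eta=0\}$. As $t$ passes the critical value, the hypersurface $\{g_t=0\}$ changes from a connected one to one with two components. Hence the two points lie on different components, and exactly one of them lies on $\Sigma^+$.
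\end{proof}

\subsection{The loose hole} \label{subsection: loose hole}

Consider the planar front $\{z=0\}$ in the $(r,z)$-plane. Inside $\{1<r<2\}$ we perform a Reidemeister I move, and then a Reidemeister II move which pushes one of the new cusps through the adjacent part of the strand. The two branches at the cusp have Maslov potentials $0$ and $\pm1$ and the strand has potential $0$. The resulting front therefore has a crossing between branches whose potentials differ by one. Setting $r=|x|$ gives a long Legendrian $\Pi'$ which is Legendrian isotopic to $\Pi$ with compact support.

Pick a point on the corresponding crossing locus of the front of $\Pi'$. We change the coordinates $x$ near this point and subtract from $z$ the average of the two sheets. We may then assume that the front meets the box
$$\{|x_1|<c,\ |x'|<c,\ |z|<2c\}$$
precisely in the sheets $z=\pm x_1$, and that the sheet $z=x_1$ has the larger potential. Over $P=\{0<x_1<c,\ |x'|<c\}$ these two sheets form $\Lambda_{g_0}$, where $g_0=(\frac32x_1)^{2/3}$.

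Choose $g\leq g_0$ on $P$, with $0$ as a regular value, such that:
\begin{enumerate}
\item[(L1)] $g=g_0$ outside a compact subset of $P$;
\item[(L2)] $\{g\leq 0\}$ is a smooth closed $n$-disk;
\item[(L3)] on $\{x_1\leq \frac c2,\ |x'|\leq \frac c4\}$, $g$ depends only on $x_1$ and has the sign of $\frac c3-x_1$.
\end{enumerate}
Let $N^-$ be the long Legendrian obtained from $\Pi'$ by replacing $\Lambda_{g_0}$ with $\Lambda_g$. We call it the {\em loose hole}. It has the following properties:
\begin{itemize}
\item By (L2) and Remark~\ref{rmk: obvious lid}, $N^-$ has a lid $\psi^-$, with rim $\Sigma^-$, such that $N^-[\psi^-]$ is Legendrian isotopic to $\Pi$ with compact support.
\item By (L3), the front of $N^-$ meets a smaller box in the product of a fish with $D^{n-1}$. Hence $N^-$ contains a loose chart.
\item The Maslov class of $N^-$ vanishes. Indeed, along the new cusp edge the potential of the upper sheet exceeds that of the lower sheet by one, so the Maslov potential of $\Pi'$ induces one on $N^-$.
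\end{itemize}

\subsection{Comparison of the two holes}

\begin{lemma} \label{lemma: comparison}
There is a diffeomorphism $\theta:N^+\to N^-$, equal to the identity outside a compact set, which takes $\Sigma^+$ to $\Sigma^-$ and has the following property: for each compact set $A\subset N^+$, the embedding $\theta$ is formally isotopic, with compact support, to some $(\iota,F^s)$ which is genuine on $A$. Here $\iota$ is the inclusion of $N^+$.
\end{lemma}

\begin{proof}
The manifolds $N^\pm[\psi^\pm]$ are diffeomorphic to $\Pi$ by maps which are the identity outside a compact set. Each contains two disjoint disks, namely the two sheets over $\Delta_0$, which are parametrized by $\Delta_0$. We recover $N^\pm$ by deleting the interiors of these disks and identifying their boundaries. Since $N^\pm$ has zero Maslov class, it is orientable, so exactly one of the two parametrizations preserves orientation. After composing $\psi^-$ with $(x_1,y_1)\mapsto(-x_1,-y_1)$ if necessary, we may assume that it is the same one for both signs. The disk theorem now gives a diffeomorphism $\theta:N^+\to N^-$ which is the identity outside a compact set and agrees with $\psi^-\circ(\psi^+)^{-1}$ near $\Sigma^+$.

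The manifold $N^+\cong \R^n\#(S^1\times S^{n-1})$ is homotopy equivalent to the wedge of $\Sigma^+$ and a circle. In view of Lemma~\ref{lemma: transport}(2), it remains to show that the map
$$\rho=d\theta_\C\circ(d\iota_\C)^{-1}:N^+\to GL_n(\C)$$
is null-homotopic, where $d\theta_\C,d\iota_\C:TN^+\otimes\C\to \xi=\C^n$ are the complexified differentials. Its restriction to the circle is null-homotopic since both Maslov classes vanish. Its restriction to $\Sigma^+$ is homotopic to the unitary part of $d(\psi^-\circ(\psi^+)^{-1})|_\xi$. The latter extends over the disk of $\psi^+$, so it is also null-homotopic.
\end{proof}

\section{Construction of upper bounds} \label{section: upper bounds}

In this section we prove Theorem~\ref{thm: upper bound}. Let $\Lambda_1,\dots,\Lambda_m\subset Y$ be as in its statement.

\subsection{One hole with many lids}

\begin{prop} \label{prop: many lids}
There exist a closed connected Legendrian $S\subset Y$, a Legendrian $N$ obtained by inserting a standard hole into a flat chart for $S$, and lids $\psi_1,\dots,\psi_m$ for $N$ with rim $\Sigma^+$, such that $N[\psi_i]$ is Legendrian isotopic to $\Lambda_i$.
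\end{prop}

\begin{proof} $\mbox{}$

\step{Step 1.} We first arrange that the formal isotopies from $\Lambda_1$ to the $\Lambda_i$ are stationary and genuine on a small disk $E\subset \Lambda_1$. By shrinking $E$ to its center, we see that the spaces of genuine and of formal Legendrian embeddings of $E$ are both weakly equivalent to the bundle of Legendrian frames of $Y$. Restriction to $E$ is a Serre fibration, so each formal isotopy can be deformed, with its ends fixed, to one which is genuine on $E$. We extend this isotopy of $E$ to a contact isotopy of $Y$ and compose with its inverse. This only changes $\Lambda_i$ by a Legendrian isotopy.

By compactness, there is now a flat chart $\mathcal U$ at the center of $E$ which meets all the embeddings in the formal isotopies only along $E$.

\step{Step 2.} Choose $r$ so that $C^+$ is supported in the interior of $B_r$, which also contains $\Sigma^+$. We apply Lemma~\ref{lemma: comparison} with $A=N^+\cap B_{3r}$. After a dilation we may assume that $\mathcal U$ contains $B_{3r}$ and all the compactly supported data of Sections~\ref{subsection: standard hole} and \ref{subsection: loose hole} and of Lemma~\ref{lemma: comparison}.

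Let $N_i$ be obtained from $\Lambda_i$ by inserting the loose hole $N^-$ into $\mathcal U$. Then $N_i$ is connected and loose, and $N_i[\psi^-]$ is Legendrian isotopic to $\Lambda_i$. By Step 1, the $N_i$ are formally isotopic to one another through isotopies which are stationary in $\mathcal U$.

Let $N_0$ be obtained from $\Lambda_1$ by inserting the standard hole $N^+$ into $\mathcal U$. Using $\theta$ we view each $N_i$ as the image of a Legendrian embedding $e_i:N_0\to Y$ with $e_i(\Sigma^+)=\Sigma^-$. By Lemma~\ref{lemma: comparison}, all the $e_i$ are formally isotopic to a formal Legendrian embedding $(\iota,F^s)$ which is genuine on $N_0\cap B_{3r}$, where $\iota$ is the inclusion of $N_0$.

\step{Step 3.} We apply Theorem~\ref{thm: Murphy}(1) to the restriction of $(\iota,F^s)$ to $N_0-B_{2r}$, viewed as a formal Legendrian embedding into $Y-B_{2r}$. This gives a loose Legendrian embedding $e:N_0\to Y$ which is formally isotopic to every $e_i$, is the inclusion on $N_0\cap B_{2r}$, and maps the rest of $N_0$ outside $B_{2r}$. Let $N$ be its image.

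Since $N\cap B_{2r}=N^+\cap B_{2r}$, we can replace this piece by $\Pi\cap B_{2r}$. This defines a closed connected Legendrian $S$, from which $N$ is obtained by inserting the standard hole. By Theorem~\ref{thm: Murphy}(2) and isotopy extension, there are contactomorphisms $\phi_i$, contact isotopic to the identity, with $\phi_i\circ e_i=e$. Then $\psi_i=\phi_i\circ\psi^-$ is a lid for $N$. Its rim is $e(\Sigma^+)=\Sigma^+$, and $N[\psi_i]=\phi_i(N_i[\psi^-])$ is Legendrian isotopic to $\Lambda_i$.
\end{proof}

\subsection{Separating the supports}

\begin{prop} \label{prop: disjoint supports}
There are concordances $C_1,\dots,C_m$ with negative end $S$ and pairwise disjoint supports, such that the positive end of $C_i$ is Legendrian isotopic to $\Lambda_i$. Each $C_i$ is of the form given in Lemma~\ref{lemma: product}.
\end{prop}

\begin{proof}
For each $i$ we start with the triple $(K_i,N^{(i)},\psi_i)=(B_r,N,\psi_i)$ from Proposition~\ref{prop: many lids} and its proof. Thus $N^{(i)}$ is obtained from $S$ by grafting a copy of $C^+$ which is supported in $K_i$, and $\psi_i$ is a lid for $N^{(i)}$ whose rim lies in $K_i$. Let $\Delta_i$ be the disk of $\psi_i$. We are free to move each triple separately by a contact isotopy which preserves $S$, and we keep the same notation after doing so.

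We will use the following observation:
\begin{enumerate}
\item[(*)] Given $B_a\subset B_{2a}$ in a flat chart for $S$, there is a contact isotopy which preserves $S$, is supported in $B_{2a}$, and takes $B_a$ into any given neighborhood of the origin.
\end{enumerate}
Indeed, the contracting dilations are generated by the contact Hamiltonian $x\cdot y-2z$. This function and all of its cutoffs vanish on $\Pi$. Similarly, small translations in the $x$-direction can be cut off to contact isotopies which preserve $S$.

\step{Step 1.} Using (*) and translations, we arrange that $K_i\subset B_a(p_i)$. Here $p_1,\dots,p_m\in S$ are distinct points of the flat chart, $B_a(p_i)$ is the translate of $B_a$ centered at $p_i$, and the boxes $B_{2a}(p_i)$ are pairwise disjoint. For $j\neq i$ the point $p_j$ lies on $N^{(i)}$ and not on the rim of $\psi_i$. Hence $p_j\notin\Delta_i$.

\step{Step 2.} For each $j$ choose a neighborhood $O_j\subset B_a(p_j)$ of $p_j$ which misses all the $\Delta_i$, $i\neq j$. Then, for each $j$, we apply (*) inside $B_{2a}(p_j)$ to the $j$th triple only, so that $K_j\subset O_j$. This moves $\Delta_j$ only within $B_{2a}(p_j)$, which is disjoint from $O_i$ for $i\neq j$. We therefore have
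\begin{equation} \label{eqn: disjoint}
K_i\cap K_j=\varnothing\quad\mbox{and}\quad \Delta_i\cap K_j=\varnothing\qquad\mbox{for all } i\neq j.
\end{equation}

\step{Step 3.} Next we make the disks disjoint by induction on $j$. The compact set $Z=\Delta_j\cap(\Delta_1\cup\dots\cup\Delta_{j-1})$ misses $N^{(j)}$ by \eqref{eqn: disjoint}, since $\Delta_j\cap N^{(j)}\subset K_j$. Choose finitely many contact vector fields with compact support in $Y-N^{(j)}$ which span $TY$ along $Z$. We have $n+n<\dim Y$. By parametric transversality, the composition of their flows for generic small times moves $\Delta_j$ off $\Delta_1\cup\dots\cup\Delta_{j-1}$. We compose $\psi_j$ with this contactomorphism. It fixes $N^{(j)}$ pointwise, so $\psi_j$ remains a lid with the same rim and the isotopy class of $N^{(j)}[\psi_j]$ is unchanged. Since the perturbation is small, \eqref{eqn: disjoint} continues to hold.

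\step{Step 4.} The compact sets $K_i\cup\Delta_i$ are now pairwise disjoint. By Section~\ref{subsection: lids}, we may choose the closing cobordism of $\psi_i$ to be supported in a compact neighborhood $K_i'$ of $\Delta_i$ which is so small that the sets $K_i\cup K_i'$ are still pairwise disjoint. Let $C_i$ be the concatenation of the cobordism from $S$ to $N^{(i)}$ with this closing cobordism. It is supported in $K_i\cup K_i'$ and is a concordance by Lemma~\ref{lemma: product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper bound}]
For $I\subset\{1,\dots,m\}$, let $\Lambda_I$ be the Legendrian which agrees with the positive end of $C_j$ on the support of $C_j$ for each $j\in I$, and agrees with $S$ elsewhere. If $j\notin I$, then $\Lambda_I$ agrees with $S$ near the support of $C_j$. Grafting $C_j$ onto $\Lambda_I$ therefore gives an exact cobordism from $\Lambda_I$ to $\Lambda_{I\cup\{j\}}$, which is again a concordance by Lemma~\ref{lemma: product}.

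Set $\Lambda=\Lambda_{\{1,\dots,m\}}$. Adding the indices $j\neq i$ one at a time gives a concordance from $\Lambda_{\{i\}}$ to $\Lambda$. Since $\Lambda_{\{i\}}$ is Legendrian isotopic to $\Lambda_i$, the theorem follows.
\end{proof}

\section{Lagrangian slice spheres with prescribed fillings} \label{section: slice spheres}

\subsection{Formally trivial fillable spheres}

Let $\Lambda_0\subset\R^{2n+1}$ be the standard Legendrian unknot, which is filled by a disk. Our source of other fillings is the following:

\begin{thm}[Eliashberg-Ganatra-Lazarev~{\cite[Section 4]{EGL}}] \label{thm: EGL}
Let $L$ be a compact connected manifold of dimension $n+1\geq 3$ with nonempty boundary, such that $TL\otimes \C$ is trivial. Then $L$ embeds in $B^{2n+2}$ as an exact Lagrangian with Legendrian boundary in $S^{2n+1}$.
\end{thm}

The formal class of the boundary is also studied in \cite{EGL}. We include a proof of the statement that we need.

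\begin{lemma} \label{lemma: formally trivial}
If $M$ is admissible, then $M^\circ$ is a filling of a Legendrian sphere which is formally isotopic to $\Lambda_0$.
\end{lemma}

\begin{proof} $\mbox{}$

\step{Case (A1).} An oriented $3$-manifold is parallelizable, so this follows from Theorems~\ref{thm: EGL} and \ref{thm: formal classification}.

\step{Case (A2).} Let $\Lambda'$ be the boundary of the embedding of $M^\circ$ given by Theorem~\ref{thm: EGL}, parametrized as the boundary of the ball removed from $M$. For $n$ odd and any oriented filling $L$ we have
\begin{equation} \label{eqn: tb}
tb(\bdry L)=\pm\chi(L),
\end{equation}
where the sign depends only on $n$ \cite{Ch,Go}. Since $\chi(M^\circ)=\chi(M)-1=1$, it follows that $tb(\Lambda')=tb(\Lambda_0)$.

The rotation classes of $\Lambda'$ and $\Lambda_0$ are homotopy classes of trivializations of $TS^n\otimes\C$, and differ by some $k\in\pi_n(U(n))\cong\Z$. After adding the normal line, the first trivialization extends over $M^\circ$ and the second over $D^{n+1}$, since both manifolds are Lagrangian in $\C^{n+1}$. Hence $TM\otimes\C$ is the pullback, under the degree one collapsing map $M\to S^{n+1}$, of the bundle with clutching class $\pm k$. By Bott periodicity the Chern character of $TM\otimes \C$ evaluates to $\pm k$ on $[M]$. The bundle is trivial, so $k=0$ and Theorem~\ref{thm: formal classification} applies.

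\step{Case (A3).} By Theorem~\ref{thm: EGL}, $(M')^\circ$ is a filling of a Legendrian sphere $\Lambda'\subset \R^{2n+1}$. After a translation we may assume that this filling lies in $\R\times\{z>0\}$, so that its union with $\R\times\Pi$ is an exact cobordism from $\Pi$ to $\Pi\sqcup\Lambda'$. We then join $\Pi$ and $\Lambda'$ by an ambient Legendrian $0$-surgery along an isotropic arc. This is realized by a compactly supported exact cobordism which consists of a single $1$-handle \cite{DR,BST}. In total we obtain a compactly supported exact cobordism $C'\cong(\R\times\R^n)\# M'$ from $\Pi$ to a long Legendrian $\Pi\#\Lambda'$.

We graft $C'$ onto $\Lambda_0$ in two disjoint flat charts which are related by a contact isotopy preserving $\Lambda_0$. The positive end $\Lambda''$ is a sphere and is filled by $(M'\#M')^\circ$.

By Lemma~\ref{lemma: transport}(1), $\Pi\#\Lambda'$ is formally isotopic, with compact support, to the inclusion of $\Pi$ equipped with some formal Legendrian structure. Up to compactly supported homotopy, such a structure is an element $\sigma\in\pi_n(\mathcal F)$, where $\mathcal F$ is the homotopy fiber of $U(n)\to V$. Hence $\Lambda''$ is formally isotopic to $\Lambda_0$ with its formal structure changed by $2\sigma$ on a disk. In the exact sequence
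$$\pi_{n+1}(V)\to\pi_n(\mathcal F)\to\pi_n(U(n)),$$
the first group is $\Z/2$ and the last group is zero, since $n$ is even. Thus $2\sigma=0$, and $\Lambda''$ is formally isotopic to $\Lambda_0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm: realization} and \ref{thm: counterexample}}

\begin{proof}[Proof of Theorem~\ref{thm: realization}]
By Lemma~\ref{lemma: formally trivial}, each $M_i^\circ$ fills a Legendrian sphere $\Lambda_i$ which is formally isotopic to $\Lambda_0$. Theorem~\ref{thm: upper bound}, applied to $\Lambda_0,\Lambda_1,\dots,\Lambda_m$, gives a Legendrian sphere $\Lambda$ and a concordance from each of these to $\Lambda$. We attach the concordances to the disk which fills $\Lambda_0$ and to the fillings $M_i^\circ$. This does not change the diffeomorphism types, so $\Lambda$ is filled by $D^{n+1},M_1^\circ,\dots,M_m^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counterexample}]
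Let
$$M=\left\{\begin{array}{ll} (S^2\times S^{n-1})\#(S^2\times S^{n-1}) & \mbox{if $n$ is even,}\\ (S^2\times S^{n-1})\#(S^3\times S^{n-2}) & \mbox{if $n$ is odd.}\end{array}\right.$$
Both $M$ and its summands are stably parallelizable. Their complexified tangent bundles are therefore trivial, since a complex bundle of rank $n+1$ over an $(n+1)$-manifold is in the stable range. For $n$ odd we have $\chi(M)=4+0-2=2$. Hence $M$ is admissible.

By Theorem~\ref{thm: realization} there is a Lagrangian slice sphere $\Lambda$ which is also filled by $M^\circ$. This filling is not a rational homology ball, since $H_2(M^\circ;\Q)\neq 0$. By Lemma~\ref{lemma: slice implies fillable}, $S_{+1}(\Lambda)$ is Liouville fillable and is not algebraically overtwisted.
\end{proof}

\begin{rmk}
For $n\geq 4$ the filling $M^\circ$ in this proof is simply connected and spin. In particular, its Maslov class vanishes.
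\end{rmk}

\begin{thebibliography}{CGHS}

\bibitem[ALZ]{ALZ} R. Avdek, Y. Li and Z. Zhou, {\em Algebraic overtwistedness of contact $(+1)$-surgeries via augmented Floer theories}, arXiv:2610.19333.

\bibitem[BN]{BN} F. Bourgeois and K. Niederkr\"uger, {\em Towards a good definition of algebraically overtwisted}, Expo. Math. 28 (2010).

\bibitem[BST]{BST} F. Bourgeois, J. Sabloff and L. Traynor, {\em Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. 15 (2015).

\bibitem[CGHS]{CGHS} C. Cao, N. Gallup, K. Hayden and J. Sabloff, {\em Topologically distinct Lagrangian and symplectic fillings}, Math. Res. Lett. 21 (2014).

\bibitem[Ch]{Ch} B. Chantraine, {\em Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, {\em From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

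\bibitem[CoE]{CoE} J. Conway and J. Etnyre, {\em Contact surgery and symplectic caps}, Bull. Lond. Math. Soc. 52 (2020).

\bibitem[CET]{CET} J. Conway, J. Etnyre and B. Tosun, {\em Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021).

\bibitem[DR]{DR} G. Dimitroglou Rizell, {\em Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem[EES]{EES} T. Ekholm, J. Etnyre and M. Sullivan, {\em Non-isotopic Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. 71 (2005).

\bibitem[EGL]{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, {\em Flexible Lagrangians}, Int. Math. Res. Not. (2020).

\bibitem[EM]{EM} Y. Eliashberg and E. Murphy, {\em Lagrangian caps}, Geom. Funct. Anal. 23 (2013).

\bibitem[Go]{Go} R. Golovko, {\em A note on Lagrangian cobordisms between Legendrian submanifolds of $\R^{2n+1}$}, Pacific J. Math. 261 (2013).

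\bibitem[Ha]{Ha} A. Haefliger, {\em Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1961).

\bibitem[La1]{La1} O. Lazarev, {\em Maximal contact and symplectic structures}, J. Topol. 13 (2020).

\bibitem[La2]{La2} O. Lazarev, {\em H-principles for regular Lagrangians}, J. Symplectic Geom. 18 (2020).

\bibitem[Mi]{Mi} J. Milnor, {\em Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem[Mu]{Mu} E. Murphy, {\em Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem[Pa]{Pa} J. Pardon, {\em Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019).

\bibitem[SVW]{SVW} J. Sabloff, D. S. Vela-Vick and C.-M. M. Wong, {\em Upper bounds for the Lagrangian cobordism relation on Legendrian links}, arXiv:2105.02390.

\bibitem[Wu]{Wu} W.-T. Wu, {\em On the isotopy of $C^r$-manifolds of dimension $n$ in Euclidean $(2n+1)$-space}, Sci. Record (N.S.) 2 (1958).

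\bibitem[Zh]{Zh} Z. Zhou, {\em Contact $(+1)$-surgeries and algebraic overtwistedness}, arXiv:2307.12635.

\end{thebibliography}

\end{document}
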